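# Exact conditions for the emergence of the pointer basis in finite time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical correlation between a system and a decohering apparatus can stop decaying at a finite time, after which no readout is better than the pointer basis. This has been claimed to happen whenever the pointer states carry information about the system. We show that it fails for almost every state, and we give a necessary and sufficient condition for it, valid in all finite dimensions and for general measurements. When the condition holds, we obtain an exact variational formula for the emergence time and an upper bound that does not depend on the size of the system. The bound is optimal up to an additive constant, and a bound of the same form holds for collective measurements on any number of copies. For generic states, which have no transition, we find the exact leading law by which the correlation approaches its pointer value.

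---

A measuring device is useful only if its reading survives contact with the surroundings. Decoherence singles out the pointer states as the readings with this property [1]. Cornelio *et al.* [2] proposed to date the emergence of the pointer basis by the instant at which the classical correlation (CC) [3,4] between system and apparatus becomes constant. Their Theorem 2 asserts that this instant is finite whenever the pointer states carry some information about the system. They computed it, and observed the transition, for mixtures of Bell states.

Sudden changes of this kind were found in Ref. [5] and are reviewed in Ref. [6]. For two-qubit X states there are criteria for the optimality of the pointer measurement [7,8], and emergence times for a trace-distance version of the CC [9]. There are also signs that the effect is fragile. Pinto, Karpat and Fanchini [10] found numerically that the sudden change of two-qubit discord can disappear arbitrarily close to Bell mixtures. Lim and Joynt [11] traced such smoothing, for maximally mixed marginals, to an avoided crossing of singular values. These works treat particular families of qubit states. Here we determine all the states for which the pointer basis emerges, and how long it takes.

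Consider a finite-dimensional system $\mathcal S$ correlated with an apparatus $\mathcal A$, whose pointer projectors are $\Pi_i=|i\rangle\langle i|$, $i=1,\dots,d$. We discard unpopulated levels. Once the environment has interacted with $\mathcal A$, the joint state is

$$
\rho(t)=\sum_{i,j}\lambda_{ij}(t)\sqrt{p_ip_j}\;\sigma_{ij}\otimes|i\rangle\langle j| , \tag{1}
$$

where $p_i>0$ and $\lambda_{ij}(t)=\langle E_j(t)|E_i(t)\rangle$ are overlaps of normalized environment states. We call the conditional state $\sigma_i\equiv\sigma_{ii}$ the *record* of outcome $i$. If $P_i$ projects on its support, positivity gives $\sigma_{ij}=P_i\sigma_{ij}P_j$. Logarithms are natural and are set to zero on the kernel of a singular state.

We assume that the $\lambda_{ij}$ with $i\ne j$ are nonzero at finite times and tend to zero. They may be complex, have different decay rates, and show revivals. Their size is measured by $\ell(t)=\max_i\sum_{j\neq i}|\lambda_{ij}(t)|$. The channel of Ref. [2] is *uniform dephasing*, with $\lambda_{ij}=e^{-\gamma t}$ for $i\neq j$.

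A positive operator valued measure (POVM) $\{\Gamma_k\}$ on $\mathcal A$ leaves $\mathcal S$ in a state $\rho_s^k$ with probability $\pi_k$. The CC is

$$
J^{\max}=\max_{\{\Gamma_k\}}\Big[S(\rho_s)-\sum_k\pi_kS(\rho_s^k)\Big], \tag{2}
$$

with $S$ the von Neumann entropy. The pointer measurement gives the time-independent value [2]

$$
J_\Pi=S(\rho_s)-\sum_ip_iS(\sigma_i). \tag{3}
$$

Throughout we assume $J_\Pi>0$, which means that the records are not all equal. Must $J^{\max}$ then reach $J_\Pi$ in a finite time?

Two qubits are enough to see that it need not. Let $X$ and $Z$ be Pauli matrices, let the eigenstates of $Z$ be the pointer states, and take $a,b>0$ with $a^2+b^2<1$. Uniform dephasing produces the evolution

$$
\rho(t)=\tfrac14\big[I+Z\otimes(aZ+be^{-\gamma t}X)\big]. \tag{4}
$$

This state is diagonal in a product basis, so its CC equals its mutual information. With $f(x)=\frac{1+x}{2}\ln(1+x)+\frac{1-x}{2}\ln(1-x)$, we have at all times

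$$
J^{\max}=f\big(\sqrt{a^2+b^2e^{-2\gamma t}}\big)>f(a)=J_\Pi>0 .
$$

Theorem 2 of Ref. [2] is therefore false as stated. Its proof argues that each fixed competing basis loses to the pointer basis after a finite time. That time, however, can diverge as the competitor approaches the pointer basis.

To state the correct result, define

$$
\kappa_{ij}=\mathrm{Tr}\big[\sigma_{ij}(\ln\sigma_i-\ln\sigma_j)\big], \tag{5}
$$

and consider two conditions on the initial state:

**(C1)** $\kappa_{ij}=0$ for all $i,j$.

**(C2)** Whenever $\sigma_i=\sigma_j$, the block $\sigma_{ij}$ is a multiple of $\sigma_i$.

We also need the separation of the distinct records,

$$
r=\min_{\sigma_i\neq\sigma_j}\ \inf_\eta\ \max\{D(\sigma_i\|\eta),D(\sigma_j\|\eta)\},\qquad \beta=\sqrt{1+2/r}. \tag{6}
$$

Here $D$ is the relative entropy, and $\eta$ always denotes a full-rank state. Pinsker's inequality gives $r\ge\min_{\sigma_i\ne\sigma_j}\|\sigma_i-\sigma_j\|_1^2/8>0$. Letting $\eta$ approach $(\sigma_i+\sigma_j)/2$ gives $r\le\ln2$. The four theorems below are proved in the Appendix.

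*Theorem 1: The CC reaches $J_\Pi$ in a finite time if and only if (C1) and (C2) hold. More precisely:*

*(i) If both hold, then $J^{\max}=J_\Pi$ at every time with $\beta\,\ell(t)\le1$.*

*(ii) If either fails, then $J^{\max}>J_\Pi$ at every finite time. Under uniform dephasing, $J^{\max}$ is then strictly decreasing for all times.*

Condition (C1) says that an infinitesimal rotation of the readout gains nothing to first order. Condition (C2) says that nothing is gained by superposing two pointer states with the same record. The main content of the theorem is that these two local tests exclude every POVM once the coherences fall below an explicit threshold.

Condition (C1) is enforced by symmetry. Suppose the initial state commutes with a unitary $U\otimes\sum_je^{\mathrm i\theta_j}\Pi_j$ whose phase factors are distinct. Then $\kappa_{ij}=e^{\mathrm i(\theta_i-\theta_j)}\kappa_{ij}$, so $\kappa_{ij}=0$. This covers all two-qubit X states, including those targeted in the experiment of Ref. [2].

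Without such a constraint the transition is exceptional. On the connected open set of full-rank states, $\kappa_{12}$ is a real-analytic function. It is not identically zero, as one sees by taking $\sigma_{12}$ to be a small multiple of $\ln\sigma_1-\ln\sigma_2$. The states with a finite emergence time therefore have Lebesgue measure zero.

For these states the emergence time $\tau_E$, the first time at which $J^{\max}=J_\Pi$, is determined by the $d\times d$ matrix

$$
K_{ij}(\eta)=\mathrm{Tr}\big[\sigma_{ij}(\ln\sigma_i-\ln\eta)\big]. \tag{7}
$$

Its diagonal entries are $D(\sigma_i\|\eta)$. Since $K_{ij}-K_{ji}^*=\kappa_{ij}$, it is Hermitian exactly when (C1) holds.

*Theorem 2: Assume (C1), (C2) and uniform dephasing. Then $e^{\gamma\tau_E}=\max\{1,\Lambda\}$, where*

$$
\Lambda=\sup_{\eta,\,v}\frac{-\sum_{i\neq j}v_i^*K_{ij}(\eta)v_j}{\sum_i|v_i|^2K_{ii}(\eta)} \tag{8}
$$

*and the supremum runs over all $\eta$ and $v\in\mathbb C^d$ with nonzero denominator. In particular,*

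$$
\gamma\tau_E\le\ln[(d-1)\beta]\le\ln\frac{2(d-1)}{\sqrt r}. \tag{9}
$$

*For every $d\ge2$ there are states obeying (C1) and (C2), with arbitrarily small $r$, for which $\gamma\tau_E\ge\ln[(d-1)/(20\sqrt r)]$.*

The worst-case emergence time is thus $\gamma^{-1}[\ln(d/\sqrt r)+O(1)]$. The bound involves neither the dimension of $\mathcal S$, nor the smallest eigenvalues of the records, nor the $p_i$. For a two-level apparatus, (C2) is empty and $r\ge J_\Pi$, because $\sum_ip_iD(\sigma_i\|\eta)=J_\Pi+D(\rho_s\|\eta)$. For any system we then have a simple alternative: either $\kappa_{12}\neq0$ and the pointer basis never emerges, or

$$
\tau_E\le\frac1{2\gamma}\ln\Big(1+\frac2{J_\Pi}\Big).
$$

Repeatability, which motivates the definition in Ref. [2], suggests a stronger test. An observer may run the experiment $n$ times and measure all the apparatuses jointly. The information per run is then $J_n=J^{\max}(\rho(t)^{\otimes n})/n\ge J^{\max}$. In general this inequality can be strict, since the CC is dual to the entanglement of formation [12], which is not additive [13,14]. One might therefore expect the emergence time to grow without bound with $n$. It does not.

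*Theorem 3: Assume (C1), (C2) and $(1+2\beta)\,\ell(t)\le1$. For every state $\rho'$ of a second finite-dimensional system and apparatus,*

$$
J^{\max}\big(\rho(t)\otimes\rho'\big)=J_\Pi+J^{\max}(\rho'). \tag{10}
$$

*In particular, $J_n=J_\Pi$ for all $n$.*

Under uniform dephasing this holds as soon as $\gamma t\ge\ln[5(d-1)/\sqrt r]$. The limit of $J_n$ is the common randomness distillable with one-way communication from $\mathcal A$ [15]. That operational rate therefore becomes constant at a finite time under exactly the same conditions as the CC.

Additivity of the CC is known for separable states [15]. Closely related additivity theorems have recently been proved when one party is a qubit [16,17], for phase-covariant channels [18], and for low-noise channels [19]. Theorem 3 concerns strong dephasing in arbitrary dimension, and assumes neither separability nor covariance.

The last theorem describes what replaces the transition when (C1) fails.

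*Theorem 4: Let the records be pairwise distinct. If $\delta=1-(1+2\beta)\ell(t)>0$, then for all $n$*

$$
0\le J_n-J_\Pi\le\frac1{\delta r}\sum_{i<j}\frac{p_ip_j}{p_i+p_j}\,|\lambda_{ij}\kappa_{ij}|^2 . \tag{11}
$$

*If the dephasing is uniform and (C1) fails, then as $t\to\infty$, uniformly in $n$,*

$$
J_n-J_\Pi=[1+o(1)]\,e^{-2\gamma t}\sum_{i<j}\frac{p_ip_j|\kappa_{ij}|^2}{p_i\mathcal D_{ij}+p_j\mathcal D_{ji}} . \tag{12}
$$

*Here, with $m_{ij}=\mathrm{Tr}[\sigma_i(I-P_j)]$, we set $\mathcal D_{ij}=D(\sigma_i\|\sigma_j)$ if $m_{ij}=0$, and $\mathcal D_{ij}=2\gamma t\,m_{ij}$ otherwise.*

To illustrate Eq. (12), return to the state (4). It has $\kappa_{12}=2b\,\mathrm{artanh}\,a$ and $\mathcal D_{12}=\mathcal D_{21}=2a\,\mathrm{artanh}\,a$. The predicted excess is $e^{-2\gamma t}b^2\,\mathrm{artanh}(a)/(2a)$, in agreement with the expansion of the exact expression. Equation (11) explains why a phenomenon of measure zero can still be seen in the laboratory: a small violation of (C1) disturbs the plateau only to second order.

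In conclusion, the presence of information in the pointer states does not make the pointer basis optimal in a finite time. Conditions (C1) and (C2) are exactly what is needed. When they hold, the waiting time is bounded in terms of the number of pointer states and the separation of their records alone, even for an observer with collective access to many runs. We have not determined whether the collective emergence time can strictly exceed $\tau_E$, nor the analogue of Eq. (12) when some records coincide.

## Appendix: Proofs of the Theorems

For $\omega\ge0$, define

$$
h(\omega)=(\mathrm{Tr}\,\omega)\,S(\omega/\mathrm{Tr}\,\omega)=\inf_\eta\,[-\mathrm{Tr}\,\omega\ln\eta], \tag{13}
$$

with $h(0)=0$. Then $J^{\max}=S(\rho_s)-H^{\min}$, where $H^{\min}$ is the minimum over POVMs of $\sum_kh(\mathrm{Tr}_a[\Gamma_k\rho])$. Since $h$ is superadditive, rank-one POVMs suffice. We write $H_\Pi=\sum_ip_iS(\sigma_i)$ and $g_{ij}=\mathrm{Tr}\,\sigma_{ij}$, so that $|g_{ij}|\le1$. For real $x_i$, the inequality $2x_ix_j\le x_i^2+x_j^2$ gives

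$$
\sum_{i\ne j}|\lambda_{ij}|x_ix_j\le\ell\sum_ix_i^2 . \tag{14}
$$

The proof of Theorem 1 needs two lemmas. The first is the source of all our dimension-independent bounds. It is akin to Rothaus's lemma for logarithmic Sobolev inequalities [20,21], and its proof uses the relative modular operator, as in Ref. [22].

**Lemma 1.** *Let $\sigma,\sigma'$ be states and suppose $\begin{pmatrix}\sigma&B\\B^\dagger&\sigma'\end{pmatrix}\ge0$. Then for every $\eta$,*

$$
\big|\mathrm{Tr}[B(\ln\sigma-\ln\eta)]\big|^2\le D(\sigma\|\eta)\,\big[2+D(\sigma'\|\eta)\big]. \tag{15}
$$

*Proof.* Set $\varphi(x)=e^{-x}-1+x$ and $w(x)=2+\ln[(1+2e^x)/3]$. We first show that

$$
x^2\le\varphi(x)\,w(x)\qquad\text{for all real }x. \tag{16}
$$

For $x\le0$, put $y=e^{x/3}\le1$. Jensen's inequality gives

$$
\varphi(x)=x^2\int_0^1(1-s)e^{-sx}\,ds\ge \frac{x^2}{2y}.
$$

The function $w-2y$ vanishes at $y=1$. Its derivative in $y$ is $6y^2/(1+2y^3)-2\le0$, because $1+2y^3\ge3y^2$. Hence $w\ge2y$, which gives (16).

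For $x\ge0$, put $a=1-e^{-x}$. Then $\varphi=x-a$ and

$$
w=2+x+\ln(1-a/3)\ge x+\frac{6-3a}{3-a}.
$$

Multiplying out, we see that (16) follows from

$$
x=-\ln(1-a)\ge\frac{6a-3a^2}{6-6a+a^2}.
$$

The two sides agree at $a=0$, and their difference has derivative $a^4/[(1-a)(6-6a+a^2)^2]\ge0$. This proves (16).

Now purify the block matrix with an auxiliary system $\mathcal R$. This gives unit vectors $\psi,\phi$ on $\mathcal{SR}$ with marginals $\sigma,\sigma'$ on $\mathcal S$, and with $\mathrm{Tr}_{\mathcal R}|\psi\rangle\langle\phi|=B$. Let $\mu$ be the marginal of $\psi$ on $\mathcal R$, and put

$$
T=\eta^{-1}\otimes\mu,\qquad \Omega=2+\ln[(I+2T)/3]>0 .
$$

The vector $\psi$ lies in the support of $T$. Its Schmidt decomposition shows that $(\ln T)\psi=[(\ln\sigma-\ln\eta)\otimes I]\psi$. It also shows that $\langle\psi|T^{-1}|\psi\rangle=\mathrm{Tr}\,\eta P\le1$, where $P$ projects on the support of $\sigma$ and the inverse is taken on the support of $T$. Therefore $\langle\psi|\varphi(\ln T)|\psi\rangle\le D(\sigma\|\eta)$.

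By the Cauchy–Schwarz inequality and (16), the left side of (15) is

$$
|\langle\phi|\ln T|\psi\rangle|^2\le\langle\phi|\Omega|\phi\rangle\,\langle\psi|\Omega^{-1}(\ln T)^2|\psi\rangle\le\langle\phi|\Omega|\phi\rangle\,D(\sigma\|\eta).
$$

It remains to bound $\langle\phi|\Omega|\phi\rangle$. We have $\Omega=2+\ln C-\ln\eta\otimes I$, with $C=(\eta\otimes I+2I\otimes\mu)/3$. Write $\phi=\sum_k\sqrt{s_k}\,|e_k\rangle|f_k\rangle$ in Schmidt form, and define the isometry $V|k\rangle=|e_k\rangle|f_k\rangle$. The matrix $V^\dagger CV$ is diagonal, with entries

$$
c_k=\tfrac13\big(\langle e_k|\eta|e_k\rangle+2\langle f_k|\mu|f_k\rangle\big),\qquad \sum_kc_k\le1 .
$$

Operator concavity of the logarithm gives $V^\dagger(\ln C)V\le\ln(V^\dagger CV)$. Hence $\langle\phi|\ln C|\phi\rangle\le\sum_ks_k\ln c_k\le-S(\sigma')$, and so $\langle\phi|\Omega|\phi\rangle\le2+D(\sigma'\|\eta)$. ∎

The second lemma is a duality criterion of the type used for accessible information [23]. We prove it directly, allowing singular records.

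**Lemma 2.** *$J^{\max}=J_\Pi$ at time $t$ if and only if the matrix $[\lambda_{ij}K_{ij}(\eta)]$ is Hermitian and positive semidefinite for every $\eta$.*

*Proof.* For a vector $v$ of $\mathcal A$, let $\omega(v)=\langle v|\rho(t)|v\rangle$. Define $Y_{ij}=-\lambda_{ij}\sqrt{p_ip_j}\,\mathrm{Tr}[\sigma_{ij}\ln\sigma_i]$, so that $\mathrm{Tr}\,Y=H_\Pi$. Then

$$
-\mathrm{Tr}[\omega(v)\ln\eta]-\langle v|Y|v\rangle=\sum_{i,j}v_i^*v_j\sqrt{p_ip_j}\,\lambda_{ij}K_{ij}(\eta).
$$

By (13), the stated condition is equivalent to

$$
Y=Y^\dagger\quad\text{and}\quad h(\omega(v))\ge\langle v|Y|v\rangle\ \text{ for all }v. \tag{17}
$$

$(\Leftarrow)$ Summing (17) over a rank-one POVM gives $H^{\min}\ge\mathrm{Tr}\,Y=H_\Pi$.

$(\Rightarrow)$ Let $V=I+xW+O(x^2)$ with $x\downarrow0$. We bound $h(\omega(V|i\rangle))$ by choosing $\eta\propto\sigma_i+x^2(I-P_i)$ in (13). Since $\sigma_{ij}=P_i\sigma_{ij}P_j$, the weight of $\omega(V|i\rangle)$ on $I-P_i$ is $O(x^2)$. Expanding and summing over $i$ gives

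$$
\sum_ih\big(\omega(V|i\rangle)\big)\le H_\Pi+2x\,\mathrm{Re}\,\mathrm{Tr}(YW)+O\big(x^2\ln(1/x)\big).
$$

First take $V=e^{xW}$ with $W$ anti-Hermitian. Optimality of the pointer basis requires $\mathrm{Re}\,\mathrm{Tr}(YW)\ge0$ for all such $W$, so $Y=Y^\dagger$.

Next take $V=(I-x|v\rangle\langle v|)^{1/2}$. The operators $V\Pi_iV$ and $x|v\rangle\langle v|$ form a POVM, whose conditional entropy is at most

$$
H_\Pi+x\,[h(\omega(v))-\langle v|Y|v\rangle]+o(x).
$$

Optimality now gives the inequality in (17). ∎

**Proof of Theorem 1.** (i) By (C1), $K$ is Hermitian. We claim that

$$
|K_{ij}|\le\beta\sqrt{K_{ii}K_{jj}} . \tag{18}
$$

If $\sigma_i=\sigma_j$, then (C2) gives $K_{ij}=g_{ij}K_{ii}=g_{ij}K_{jj}$, and the claim holds. Otherwise one of $K_{ii},K_{jj}$ is at least $r$, and by Hermiticity we may take it to be $K_{jj}$. Lemma 1 then gives

$$
|K_{ij}|^2\le K_{ii}(2+K_{jj})\le\beta^2K_{ii}K_{jj}.
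$$

From (14) and (18),

$$
\sum_{i,j}v_i^*\lambda_{ij}K_{ij}v_j\ge(1-\beta\ell)\sum_i|v_i|^2K_{ii}\ge0 ,
$$

and Lemma 2 applies.

(ii) Suppose $J^{\max}=J_\Pi$ at some finite time. The Hermiticity in Lemma 2 gives $\lambda_{ij}\kappa_{ij}=0$, so (C1) holds.

If $\sigma_i=\sigma_j$ with $i\ne j$, replace these two pointer vectors by $(|i\rangle\pm e^{\mathrm i\theta}|j\rangle)/\sqrt2$. The new outcomes leave $\mathcal S$ in the unnormalized states

$$
\omega_\pm=\tfrac12(p_i+p_j)\sigma_i\pm\tfrac12\sqrt{p_ip_j}\,\big(e^{\mathrm i\theta}\lambda_{ij}\sigma_{ij}+\mathrm{h.c.}\big).
$$

By strict concavity of $S$, this lowers the conditional entropy unless both are multiples of $\sigma_i$. Taking $\theta=0$ and $\theta=\pi/2$ gives (C2).

Finally, under uniform dephasing $J^{\max}-J_\Pi$ is a convex function of $\lambda=e^{-\gamma t}$, because $h$ is concave and $\rho_s$ is fixed. It vanishes at $\lambda=0$ by Lemma 2, whose proof did not use $\lambda_{ij}\neq0$. If it is positive for all $\lambda>0$, it is therefore strictly increasing in $\lambda$. ∎

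**Proof of Theorem 2.** By (18), the numerator in (8) vanishes whenever the denominator does. Lemma 2 thus says that the pointer basis is optimal exactly when $e^{-\gamma t}\Lambda\le1$. The bounds (9) follow from Theorem 1, with $\ell=(d-1)e^{-\gamma t}$ and $r\le\ln2$.

For the last statement, let $\mathcal S$ have an orthonormal basis consisting of $|0\rangle$ and the strings $|z\rangle$, $z\in\{\pm1\}^d$. For $0<a\le1/2$, put

$$
u=2^{-d}\sum_z|z\rangle\langle z|,\qquad \nu_i=2^{-d}\sum_z(1+az_i)|z\rangle\langle z| .
$$

With $|+\rangle=d^{-1/2}\sum_i|i\rangle$, take

$$
\rho(0)=\tfrac12|0\rangle\langle0|\otimes|+\rangle\langle+|+\frac1{2d}\sum_i\nu_i\otimes\Pi_i .
$$

The records $\sigma_i=(|0\rangle\langle0|+\nu_i)/2$ are distinct, and $\sigma_{ij}=|0\rangle\langle0|/2$ for $i\ne j$. Both conditions hold.

Choose $\eta=[(1+a)|0\rangle\langle0|+(1-a)u]/2$. Using $D(\nu_i\|u)\le a^2$, we find for $i\ne j$

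$$
-K_{ij}=\tfrac12\ln(1+a)\ge\frac a3,\qquad K_{ii}=\tfrac12\big[D(\nu_i\|u)-\ln(1-a^2)\big]\le\frac{7a^2}6 .
$$

The vector $v=(1,\dots,1)$ gives $\Lambda\ge2(d-1)/(7a)$. Since $\|\sigma_i-\sigma_j\|_1=a/2$, we have $a^2/32\le r\le7a^2/6$. Hence $\Lambda\ge(d-1)/(20\sqrt r)$, and $r\to0$ as $a\to0$. ∎

Theorems 3 and 4 rest on one further lemma. For $0<\epsilon\le r$ and $\sigma_i\neq\sigma_j$, define

$$
\beta_\epsilon=\sqrt{1+2/\epsilon},\qquad \delta_\epsilon=1-(1+2\beta_\epsilon)\ell,\qquad R_{ij}=\inf\{D(\sigma_i\|\eta):D(\sigma_j\|\eta)<\epsilon\}.
$$

By (6), $r\le R_{ij}<\infty$.

**Lemma 3.** *Let $\rho'$ be any state of $\mathcal S'\mathcal A'$, and put $E=J^{\max}(\rho(t)\otimes\rho')-J_\Pi-J^{\max}(\rho')$.*

*(a) If (C1) and (C2) hold and $\delta_r\ge0$, then $E\le0$.*

*(b) If the records are pairwise distinct and $\delta_\epsilon>0$, then*

$$
E\le\frac1{\delta_\epsilon}\sum_{i<j}\frac{p_ip_j|\lambda_{ij}\kappa_{ij}|^2}{p_iR_{ij}+p_jR_{ji}} . \tag{19}
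$$

*Proof.* In both cases $\ell<1$. Fix a POVM on $\mathcal{AA}'$ and one of its elements $\Gamma$. This outcome leaves $\mathcal{SS}'$ in the unnormalized state

$$
\omega=\sum_{i,j}\lambda_{ij}\sqrt{q_iq_j}\;\sigma_{ij}\otimes\xi_{ij},\qquad \sqrt{q_iq_j}\,\xi_{ij}=\sqrt{p_ip_j}\;\mathrm{Tr}_{a'}\big[\langle j|\Gamma|i\rangle\rho'\big].
$$

The weights $q_i\ge0$ are chosen so that $\xi_i\equiv\xi_{ii}$ has unit trace, and indices with $q_i=0$ are omitted. The block matrix $[\xi_{ij}]$ is positive semidefinite, being a rescaled Choi matrix of the completely positive map $O\mapsto\mathrm{Tr}_{aa'}[\Gamma(O\otimes\rho')]$. Completeness of the POVM gives

$$
\sum_\Gamma\sqrt{q_iq_j}\;\mathrm{Tr}\,\xi_{ij}=\begin{cases}p_i,&i=j,\\0,&i\ne j.\end{cases} \tag{20}
$$

*Step 1: a measurement on $\mathcal A'$ alone.* The Hermitian matrix $N=[\lambda_{ij}g_{ij}]-(1-\ell)I$ has diagonal entries $\ell$ and is diagonally dominant, so $N\ge0$. The operators

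$$
(1-\ell)\,p_i\langle i|\Gamma|i\rangle\quad(i=1,\dots,d),\qquad\sum_{i,j}N_{ij}\sqrt{p_ip_j}\,\langle j|\Gamma|i\rangle
$$

are therefore positive. As $\Gamma$ runs over the POVM they sum to the identity, so they form a POVM on $\mathcal A'$.

For fixed $\Gamma$, these $d+1$ outcomes leave $\mathcal S'$ in unnormalized states that add up to $\omega'=\mathrm{Tr}_s\,\omega$. The first $d$ of them are $(1-\ell)q_i\xi_i$. Let $h'_\Gamma$ be the sum of $h$ over all $d+1$. Then

$$
\sum_\Gamma h'_\Gamma\ge H^{\min}(\rho'). \tag{21}
$$

Let $\eta$ be a full-rank state on $\mathcal{SS}'$ with marginal $\eta'$ on $\mathcal S'$. Put $D_i=D(\sigma_i\otimes\xi_i\|\eta)$ and $D_i'=D(\xi_i\|\eta')$. Data processing gives $D_i'\le D_i$. Evaluating the first $d$ outcomes exactly, and applying (13) to the last, we get

$$
-\mathrm{Tr}\,\omega'\ln\eta'\ge h'_\Gamma+(1-\ell)\sum_iq_iD_i' . \tag{22}
$$

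*Step 2: the remaining entropy.* Let $L=I\otimes\ln\eta'-\ln\eta$ and

$$
F_{ij}=\mathrm{Tr}\big[(\sigma_{ij}\otimes\xi_{ij})(\ln\sigma_i\otimes I+L)\big].
$$

Then $F_{ii}=D_i-D_i'$ and $F_{ij}-F_{ji}^*=\kappa_{ij}\mathrm{Tr}\,\xi_{ij}$. Moreover,

$$
F_{ij}=\mathrm{Tr}\big[(\sigma_{ij}\otimes\xi_{ij})(\ln(\sigma_i\otimes\xi_i)-\ln\eta)\big]-g_{ij}\,\mathrm{Tr}\big[\xi_{ij}(\ln\xi_i-\ln\eta')\big].
$$

The block matrix $[\sigma_{ij}\otimes\xi_{ij}]$ is a principal submatrix of $[\sigma_{ij}]\otimes[\xi_{kl}]$, and so is positive semidefinite. Lemma 1 applies to both terms and gives, for $i\ne j$,

$$
|F_{ij}|\le2\sqrt{D_i(2+D_j)} . \tag{23}
$$

Choose weights $\alpha_{ij}\ge0$ with $\alpha_{ij}+\alpha_{ji}=1$, independent of $\Gamma$ and $\eta$. Define the Hermitian matrix $G_{ij}=\alpha_{ij}F_{ij}+\alpha_{ji}F_{ji}^*$. Then

$$
\mathrm{Tr}\,\omega L=y_\Gamma+\sum_{i,j}\lambda_{ij}\sqrt{q_iq_j}\,G_{ij},
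$$

where

$$
y_\Gamma=-\sum_{i,j}\lambda_{ij}\sqrt{q_iq_j}\;\mathrm{Tr}\,\xi_{ij}\;\mathrm{Tr}\big[\sigma_{ij}(\alpha_{ij}\ln\sigma_i+\alpha_{ji}\ln\sigma_j)\big].
$$

The number $y_\Gamma$ is real and independent of $\eta$, and $\sum_\Gamma y_\Gamma=H_\Pi$ by (20). Adding (22) and using $D_i-\ell D_i'\ge(1-\ell)D_i$, we obtain

$$
-\mathrm{Tr}\,\omega\ln\eta\ge y_\Gamma+h'_\Gamma+Q, \tag{24}
$$

with

$$
Q=(1-\ell)\sum_iq_iD_i-\sum_{i\ne j}|\lambda_{ij}|\sqrt{q_iq_j}\,|G_{ij}| .
$$

Suppose that $Q\ge-e_\Gamma$ for all $\eta$. Taking the infimum over $\eta$ in (24), summing over $\Gamma$ and using (21), we find that the conditional entropy of our POVM is at least $H_\Pi+H^{\min}(\rho')-\sum_\Gamma e_\Gamma$. Any POVM-independent bound on $\sum_\Gamma e_\Gamma$ is therefore a bound on $E$.

*Step 3: case (a).* By (C1), $G=F$. If $\sigma_i\ne\sigma_j$, data processing gives $\max(D_i,D_j)\ge r$. Hermiticity and (23) then yield $|G_{ij}|\le2\beta\sqrt{D_iD_j}$.

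If $\sigma_i=\sigma_j$, let $M=\mathrm{Tr}_s[(\sigma_i\otimes I)(\ln\sigma_i\otimes I+L)]$. For every state $\xi$,

$$
\mathrm{Tr}\,\xi M=D(\sigma_i\otimes\xi\|\eta)-D(\xi\|\eta')\ge0 ,
$$

so $M\ge0$. By (C2), $F_{ij}=g_{ij}\mathrm{Tr}\,\xi_{ij}M$. Positivity of $[\xi_{ij}]$ gives $|F_{ij}|^2\le F_{ii}F_{jj}\le D_iD_j$, so the same bound on $G_{ij}$ holds.

By (14), $Q\ge\delta_r\sum_iq_iD_i\ge0$. This proves (a).

*Step 4: case (b).* If $D_i,D_j\ge\epsilon$, then (23), applied to $F_{ij}$ and $F_{ji}$, gives $|G_{ij}|\le2\beta_\epsilon\sqrt{D_iD_j}$. When all the $D_i$ are at least $\epsilon$, it follows as before that $Q\ge0$.

Otherwise $D_j<\epsilon$ for some $j$. Data processing then gives $D_i\ge R_{ij}\ge\epsilon$ for every $i\ne j$. Writing $G_{ij}=F_{ji}^*+\alpha_{ij}\kappa_{ij}\mathrm{Tr}\,\xi_{ij}$ and applying (23) to $F_{ji}$, we get

$$
|G_{ij}|\le2\beta_\epsilon\sqrt{D_iD_j}+\alpha_{ij}|\kappa_{ij}| .
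$$

With this $j$ fixed, (14) and completion of the square give

$$
Q\ge\sum_{i:\,i\ne j}\Big[\delta_\epsilon q_iR_{ij}-2\alpha_{ij}|\lambda_{ij}\kappa_{ij}|\sqrt{q_iq_j}\Big]\ge-\frac{q_j}{\delta_\epsilon}\sum_{i:\,i\ne j}\frac{\alpha_{ij}^2|\lambda_{ij}\kappa_{ij}|^2}{R_{ij}} .
$$

In all cases we may therefore take

$$
e_\Gamma=\frac1{\delta_\epsilon}\sum_{i\ne j}\frac{q_j\,\alpha_{ij}^2|\lambda_{ij}\kappa_{ij}|^2}{R_{ij}},
$$

where the sum now runs over all ordered pairs. Summing over $\Gamma$ replaces $q_j$ by $p_j$. Since $\kappa_{ji}=-\kappa_{ij}^*$, the choice $\alpha_{ij}=p_iR_{ij}/(p_iR_{ij}+p_jR_{ji})$ for $i\ne j$ gives (19). ∎

**Proof of Theorem 3.** Product measurements give $E\ge0$, and Lemma 3(a) gives $E\le0$. The statement about $J_n$ follows by induction, with $\rho'=\rho(t)^{\otimes(n-1)}$. ∎

**Proof of Theorem 4.** The same induction shows that $J_n-J_\Pi$ is at most the right side of (19). Setting $\epsilon=r$ and using $R_{ij}\ge r$ gives (11).

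For (12), put

$$
\lambda=e^{-\gamma t},\qquad \Delta_{ij}=p_i\mathcal D_{ij}+p_j\mathcal D_{ji},\qquad \Sigma=\lambda^2\sum_{i<j}\frac{p_ip_j|\kappa_{ij}|^2}{\Delta_{ij}} .
$$

*Upper bound.* Choose $\epsilon=\gamma t\lambda^2$, so that $\epsilon\to0$ and $\delta_\epsilon\to1$. If $m_{ij}=0$, Pinsker's inequality and lower semicontinuity of $D$ give $\liminf R_{ij}\ge D(\sigma_i\|\sigma_j)$.

If $m_{ij}>0$, apply data processing to the measurement $\{P_j,I-P_j\}$. The constraint $D(\sigma_j\|\eta)<\epsilon$ implies $\mathrm{Tr}[\eta(I-P_j)]<\epsilon$, and hence $R_{ij}\ge m_{ij}\ln(1/\epsilon)-\ln2$.

In both cases $R_{ij}\ge[1-o(1)]\mathcal D_{ij}$. Thus $J_n-J_\Pi\le[1+o(1)]\Sigma$, uniformly in $n$.

*Lower bound.* It suffices to treat $n=1$. Define the anti-Hermitian matrix $W=O(\lambda)$ by

$$
W_{ii}=0,\qquad W_{ij}=-\lambda\sqrt{p_ip_j}\,\kappa_{ij}/\Delta_{ij}\quad(i\ne j).
$$

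Measure in the basis $U|k\rangle$, where $U=e^W$. For outcome $k$, use in (13) the state proportional to $\hat\sigma_k=\sigma_k+\vartheta(I-P_k)$, with $\vartheta=(\lambda/\gamma t)^2$. This gives

$$
H^{\min}\le-\sum_{i,j,k}U_{ik}^*U_{jk}\,\lambda_{ij}\sqrt{p_ip_j}\;\mathrm{Tr}[\sigma_{ij}\ln\hat\sigma_k]+O(\vartheta).
$$

Here $\|\ln\hat\sigma_k\|=O(t)$. The quantity $\mathrm{Tr}[\sigma_i(\ln\sigma_i-\ln\hat\sigma_k)]$ is zero for $i=k$, and equals $[1+o(1)]\mathcal D_{ik}$ for $i\ne k$. The terms with $i=j$ therefore sum to

$$
H_\Pi+[1+o(1)]\sum_{i<k}|W_{ik}|^2\Delta_{ik}+O(t\lambda^3)=H_\Pi+[1+o(1)]\Sigma+O(t\lambda^3).
$$

For $i\ne j$, up to $O(\lambda^2)$, the product $U_{ik}^*U_{jk}$ equals $W_{ji}$ if $k=i$, equals $-W_{ji}$ if $k=j$, and vanishes otherwise. Using $\sigma_{ij}=P_i\sigma_{ij}P_j$, these terms sum to

$$
-\lambda\sum_{i\ne j}\sqrt{p_ip_j}\;W_{ji}\,\kappa_{ij}+O(t\lambda^3)=-2\Sigma+O(t\lambda^3).
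$$

Since (C1) fails, $\Sigma$ is at least a positive constant times $\lambda^2/t$ for large $t$. Both $\vartheta$ and $t\lambda^3$ are thus $o(\Sigma)$, and $J^{\max}-J_\Pi=H_\Pi-H^{\min}\ge[1-o(1)]\Sigma$. ∎

**Remark.** Condition (C2) does not follow from (C1) and $J_\Pi>0$. Place the state $(I+X\otimes X)/4$, considered in Ref. [2], on the first two levels of a three-level apparatus, and mix it in equal parts with $|0\rangle\langle0|\otimes\Pi_3$. All the $\kappa_{ij}$ vanish and $J_\Pi>0$. Yet $\sigma_1=\sigma_2=I/2$ while $\sigma_{12}=X/2$, so the pointer basis never becomes optimal.
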